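\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Dec}{\Omega_{\mathrm{dec}}}
\newcommand{\trunc}[1]{\lVert #1\rVert}

\title{Cubical and simplicial homotopy theory agree only classically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Simplicial sets and cubical sets both carry constructively defined homotopy theories, and for suitable cubical models the two are classically equivalent. Shulman recorded the question of whether they are equivalent constructively.

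We answer it negatively. If a cubical model is equivalent to the constructive Kan--Quillen model structure, then the law of excluded middle holds. This is so for cartesian cubes with any of the usual additional structure, for every choice of cofibrations, and with or without equivariance.

The proof separates two properties of Kan complexes: discrete objects \emph{generate}, and they are \emph{projective}. Cubical sets can have either property constructively, but not both. In particular, when all monomorphisms are cofibrations, we prove without excluded middle or choice that every object of the equivariant, one-connection and Dedekind models is covered by its vertices. With decidable cofibrations, these models validate the axiom ``sets cover'' exactly when excluded middle holds in the metatheory.
\end{abstract}
\maketitle

\section{Introduction}

Voevodsky's model of homotopy type theory interprets types as Kan complexes, and parts of its construction are unavoidably classical~\cite{BCP}. The cubical models~\cite{BCH,CCHM,ABC} remove this dependence. They are defined in a constructive metatheory, and they come with homotopy theories whose fibrations are the types.

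For synthetic homotopy theory one wants more than a model. A theorem about types should be a theorem about spaces, so the homotopy theory of the model should be that of spaces. Two cubical models are known to pass this test: the equivariant cartesian model of Awodey, Cavallo, Coquand, Riehl and Sattler~\cite{ACCRS}, and the model with one connection of Cavallo and Sattler~\cite{CS}. In both cases the model is constructive, but its comparison with simplicial sets is classical. We show that no constructive comparison exists.

\subsection{Two constructive theories of spaces}

Henry~\cite{Henry} and Gambino, Sattler and Szumi{\l}o~\cite{GSS} showed that the Kan--Quillen model structure on simplicial sets has a constructive form. There are therefore simplicial and cubical candidates for the constructive homotopy theory of spaces. Comparing simplicial sets with equivariant cubical sets, Shulman writes that ``it is not known whether they are \emph{constructively} equivalent to \emph{each other}''~\cite[\S1]{Shulman}.

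Counterexamples of Swan~\cite{Swan} and a recent talk of Sattler~\cite{Sattler25} point to a negative answer for the usual constructive models, whose cofibrations are decidable. However, the cofibrations are a parameter of the construction, as are the cube category and the filling condition. A full answer must allow all three to vary, and must not assume that the comparison is given by a particular functor.

\begin{theorem}\label{thm:main}
If some cubical model is equivalent to the constructive Kan--Quillen homotopy theory, then excluded middle holds.
\end{theorem}

Cubical models are defined in Section~\ref{sec:primer}. The notion of equivalence is given in Definition~\ref{def:equiv}, and it includes Quillen equivalences in either direction. Thus no such equivalence can be constructed in intuitionistic set theory, and none exists in a metatheory that refutes excluded middle.

\subsection{Generation and projectivity}

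Call a map a \emph{cover} if it factors through no proper homotopy subobject of its codomain, and regard sets as discrete spaces. Constructive Kan complexes have the following two properties.
\begin{itemize}
\item[\textbf{(G)}] \emph{Generation.} Every object admits a cover by a set.
\item[\textbf{(P)}] \emph{Projectivity.} Every cover of a set has a section.
\end{itemize}
In cubical sets, these properties make opposite demands on the cofibrations. Generation requires gluing sections along the degenerate cubes of an object, and degeneracy need not be decidable. On the other hand, the ability to glue along an undecidable condition produces covers that do not split.

\begin{theorem}\label{thm:exact}
Fix a cubical model.
\begin{enumerate}
\item It satisfies \textup{(P)} if and only if its cofibrations are decidable.
\item If its cofibrations are decidable and it satisfies \textup{(G)}, then excluded middle holds.
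\item If all monomorphisms are cofibrations and the model is equivariant cartesian, one-connection or Dedekind, then it satisfies \textup{(G)}.
\end{enumerate}
\end{theorem}

For the three models in (3), the situation is as follows, where LEM denotes excluded middle.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & (G) & (P)\\
\midrule
Kan complexes & holds & holds\\
cubical sets, all decidable monomorphisms & $\Leftrightarrow$ LEM & holds\\
cubical sets, all monomorphisms & holds & $\Leftrightarrow$ LEM\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Contributions}

We settle the constructive comparison problem for cubical models with cartesian structure, and determine the exact strength of the obstruction. In particular:
\begin{itemize}
\item We derive excluded middle from any equivalence with Kan complexes, uniformly in the cube category, the cofibrations and the filling condition (Section~\ref{sec:obstruction}).
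\item We prove intuitionistically, and without choice, that a proposition true at all vertices is true, for three standard models with all monomorphisms as cofibrations (Section~\ref{sec:generation}).
\item We show that several covering principles hold in the decidable versions of these models if and only if the metatheory is classical (Section~\ref{sec:consequences}).
\end{itemize}
The converse of Theorem~\ref{thm:main} is known for the equivariant and one-connection models under the axiom of choice~\cite{ACCRS,CS}. We show that excluded middle alone gives (G) and (P) for these models. We do not determine whether it alone gives the Quillen equivalence.

\begin{convention}
We work in the intuitionistic set theory IZF, with no choice principles. Excluded middle is the statement that $\varphi\lor\neg\varphi$ for every truth value $\varphi$. Statements about functors between large categories may be read as schemes or relative to a universe. The proof of Theorem~\ref{thm:main} is predicative.
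\end{convention}

\section{A primer on cubical models}\label{sec:primer}

We begin by recalling the data that determine a cubical model. We list only the assumptions that our proofs use, all of which are standard~\cite{OP,ABC,ACCRS}. In particular, we assume neither universes nor a model structure.

\subsection{Cubes and cofibrations}

\begin{definition}
An \emph{interval theory} is a finitary one-sorted algebraic theory with constants $0$ and $1$, in which equality of terms is decidable and every closed term equals exactly one of $0$ and $1$. Its \emph{cube category} has objects $I^n$ for $n\ge0$. A map $I^m\to I^n$ is an $n$-tuple of terms in $m$ variables, up to equality. A \emph{cubical set} is a presheaf on this category.
\end{definition}

\begin{example}
The theory with no further operations gives the \emph{cartesian} cubes. Semilattices $(\wedge,0,1)$ with unit $1$ and absorbing element $0$ give cubes with \emph{one connection}. The variant with $\vee$ is obtained by exchanging $0$ and $1$. Bounded distributive lattices give the \emph{Dedekind} cubes. De Morgan, Kleene and Boolean algebras are further examples.
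\end{example}

\begin{notation}
The letters $Q,Q'$ denote cubes, which we identify with representable presheaves. We write $Z_n$ for the set of maps $I^n\to Z$. Elements of $Z_0$ and $Z_1$ are \emph{vertices} and \emph{edges}, and an edge is \emph{constant} if it factors through $I^0$. We identify a set $S$ with the constant presheaf on $S$, and call such objects \emph{discrete}. Thus $Z_0$ is a subobject of $Z$.
\end{notation}

\begin{definition}
A \emph{cofibration classifier} $\FF$ assigns to each cube $Q$ a set $\FF(Q)$ of subobjects of $Q$, subject to the following conditions.
\begin{enumerate}
\item These subobjects are stable under pullback and closed under binary unions.
\item They include the empty and maximal subobjects and the two endpoints of $I$.
\item If $A\in\FF(Q\times I)$, then $\forall A=\{\alpha:Q'\to Q\mid \alpha\times I\in A\}$ belongs to $\FF(Q)$.
\end{enumerate}
A monomorphism is a \emph{cofibration} if all of its pullbacks to cubes belong to $\FF$. We call $\FF$ \emph{decidable} if $\alpha\in A$ is decidable for all $A\in\FF(Q)$ and $\alpha:Q'\to Q$.
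\end{definition}

The main examples are the classifier $\Omega$ of all monomorphisms, the classifier $\Dec$ of all levelwise decidable monomorphisms, and the smaller decidable classifiers given by face formulas~\cite{CCHM,ABC}.

\subsection{Fibrations}

Given $A\in\FF(Q)$ and $r:Q\to I^k$, the associated \emph{box} is the subobject
\[
  (A\times I^k)\cup\mathrm{graph}(r)\subseteq Q\times I^k .
\]
There are three \emph{filling regimes}, which specify the boxes that are allowed:
\begin{itemize}
\item \emph{biased}: $k=1$, and $r$ is the constant $0$ or $1$~\cite{CCHM,GS,OP};
\item \emph{unbiased}: $k=1$, and $r$ is arbitrary~\cite{ABC};
\item \emph{equivariant}: $k\ge1$ and $r$ are both arbitrary~\cite{ACCRS}.
\end{itemize}

\begin{definition}
A \emph{cubical model} consists of an interval theory, a cofibration classifier and a filling regime.

A \emph{filling problem} for $p:T\to\Gamma$ consists of an allowed box $(A,r)$, a map $\gamma:Q\times I^k\to\Gamma$, and a lift of $\gamma$ to $T$ over the box. A \emph{fibration structure} assigns to each problem an extension of this lift to $Q\times I^k$. It must be \emph{uniform}, in the following sense. For $\alpha:Q'\to Q$ and a permutation $\sigma$ of the coordinates of $I^k$, precomposition with $\alpha\times\sigma$ gives a problem with box $(\alpha^*A,\sigma^{-1}r\alpha)$. Its filler must be the original filler precomposed with $\alpha\times\sigma$.

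A \emph{fibration} is a map that admits such a structure, and $X$ is \emph{fibrant} if $X\to1$ is a fibration.
\end{definition}

Fibrations are closed under pullback and composition. We also use the following facts.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item A fibration structure specifies lifts against $(A\times I)\cup(Z\times\{i\})\subseteq Z\times I$ for every cofibration $A\subseteq Z$ and $i\in\{0,1\}$.
\item Discrete objects are fibrant. Every map from a fibrant object to a discrete object is a fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), define the lift at $(z,j):Q\to Z\times I$ by pulling the problem back along $z$, filling it, and restricting along $(\id,j)$. Uniformity makes this natural in $Q$.

For (2), a map from a cube to a discrete object is constant. A box is the union of the cube $\mathrm{graph}(r)$ and the images of the cubes $\alpha\times I^k$ with $\alpha\in A$, each of which shares a vertex with the graph. Hence a map from a box to a discrete object is constant too, and extends uniquely. For the second claim, fill in the domain. The filler lies over the prescribed base by this uniqueness.
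\end{proof}

A \emph{homotopy} is a map out of $Z\times I$. By Lemma~\ref{lem:basic}(1), homotopies lift along fibrations, and homotopy is an equivalence relation on maps into a fibrant object. We write $\HH$ for the category of fibrant objects and homotopy classes of maps. Homotopic maps into a discrete object are equal.

\subsection{Propositions and covers}

\begin{definition}
A \emph{proposition} over $\Gamma$ is a fibration $P\to\Gamma$ for which the two projections $P\times_\Gamma P\to P$ are homotopic over $\Gamma$. A map $f:X\to\Gamma$ is a \emph{cover} if every proposition over $\Gamma$ to which $f$ lifts has a section. A morphism of $\HH$ is an \emph{embedding} if it is isomorphic over its codomain to a proposition.
\end{definition}

Propositions in this sense are the interpretations of h-propositions. Between fibrant objects, covers can be recognized in $\HH$.

\begin{lemma}\label{lem:covers}
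A map between fibrant objects is a cover if and only if every embedding through which it factors in $\HH$ is invertible.
\end{lemma}
\begin{proof}
Let $p:P\to\Gamma$ be a proposition. By homotopy lifting, a map factors through $p$ in $\HH$ exactly when it lifts strictly. In particular, if $p$ is invertible in $\HH$, it has a section. Conversely, if $s$ is a section, then restricting the given homotopy along $(sp,\id):P\to P\times_\Gamma P$ shows $sp\simeq\id$.
\end{proof}

Lifts to a proposition can be glued even if they disagree on the overlap, provided that the overlap is a cofibration. The next lemma drives both the negative and the positive results.

\begin{lemma}[Gluing]\label{lem:glue}
Let $P\to\Gamma$ be a proposition and let $Z'\subseteq Z\subseteq\Gamma$. Let $\varepsilon:B\to Z$ be a levelwise surjection such that
\begin{enumerate}
\item $\varepsilon^{-1}(Z')\subseteq B$ is a cofibration, and
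\item if $\varepsilon x=\varepsilon x'$, then $x=x'$ or $\varepsilon x\in Z'$.
\end{enumerate}
Given a section $a$ of $P$ over $Z'$ and a lift $b:B\to P$ of $\varepsilon$, there is a section over $Z$ extending $a$. It is determined explicitly by these data, a fibration structure on $P$, and a homotopy between the projections.
\end{lemma}
\begin{proof}
Put $A=\varepsilon^{-1}(Z')$. The homotopy between the projections gives a homotopy over $\Gamma$ from $b|_A$ to $a\varepsilon$. Together with $b$ on $B\times\{0\}$, this is a lifting problem as in Lemma~\ref{lem:basic}(1), lying over the constant homotopy at $\varepsilon$. Restricting its solution to $B\times\{1\}$ gives a lift $b'$ of $\varepsilon$ with $b'|_A=a\varepsilon$.

By (2), $b'$ is constant on the fibres of $\varepsilon$. It therefore descends to a section over $Z$, and this section agrees with $a$ on $Z'$.
\end{proof}

\section{Comparing homotopy theories}\label{sec:compare}

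In this section we fix the notion of equivalence, and show that a cubical model equivalent to Kan complexes satisfies (G) and (P). We use the following result.

\begin{theorem}[\cite{Henry,GSS}]
Constructively, simplicial sets carry a model structure whose fibrations are the maps admitting a choice of horn fillers, and whose trivial fibrations are the maps admitting a choice of fillers for all $\partial\Delta^n\subseteq\Delta^n$. Discrete simplicial sets are cofibrant.
\end{theorem}

Write $\KK$ for its homotopy category. An \emph{embedding} in $\KK$ is a homotopy monomorphism. This is a morphism represented by a fibration $P\to X$ between fibrant objects for which the projection $\pi_1:P\times_XP\to P$ is a weak equivalence. \emph{Covers} in $\KK$ are defined by the condition in Lemma~\ref{lem:covers}.

\subsection{Equivalences}

\begin{definition}\label{def:equiv}
A cubical model is \emph{equivalent} to the constructive Kan--Quillen homotopy theory if there is an equivalence of categories $F:\HH\to\KK$ that preserves and reflects embeddings, and preserves and reflects the property of being isomorphic to a discrete object.
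\end{definition}

These are weak requirements. Embeddings are defined by homotopy pullbacks, and discrete objects are the homotopy coproducts of copies of the point. For Quillen equivalences the verification is as follows.

\begin{lemma}\label{lem:quillen}
Suppose that a cubical model has an associated model structure: its fibrations are as above, its trivial fibrations are given by uniform lifting against cofibrations, and $Z\times I$ is a cylinder for $Z$. Then a Quillen equivalence with simplicial sets, in either direction, induces an equivalence as in Definition~\ref{def:equiv}.
\end{lemma}
\begin{proof}
All cubical sets are cofibrant, so $\HH$ is the homotopy category. Let $P\to\Gamma$ be a fibration between fibrant objects, with diagonal $\delta:P\to P\times_\Gamma P$. If $P$ is a proposition, then $\delta\pi_1\simeq\id$, so $\pi_1$ is a weak equivalence. Conversely, if $\pi_1$ is a trivial fibration, lifting gives a homotopy $\delta\pi_1\simeq\id$ over $P$. Its second component shows that $P$ is a proposition. Thus the embeddings of $\HH$ are the homotopy monomorphisms.

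A right Quillen equivalence preserves fibrations and pullbacks, and it preserves and reflects weak equivalences between fibrant objects. It therefore preserves and reflects embeddings.

Let $L$ be the left adjoint. Then $L(1)\to1$ is a weak equivalence between cofibrant objects, because an equivalence of homotopy categories preserves terminal objects. In both model categories the copower functor $S\cdot(-)$ is left Quillen, since a power of a lifting structure is again a lifting structure. Hence $L(S)=S\cdot L(1)\to S$ is a weak equivalence for every set $S$.
\end{proof}

The same argument applies to zigzags of Quillen equivalences through model categories whose copower functors are left Quillen.

\subsection{The simplicial model}

\begin{proposition}\label{prop:kan}
$\KK$ satisfies \textup{(G)} and \textup{(P)}.
\end{proposition}
\begin{proof}
For (G), let $X$ be a Kan complex. Suppose that $X_0\to X$ factors in $\KK$ through an embedding, represented by a fibration $p:P\to X$. Since $X_0$ is cofibrant, we obtain a strict lift $s:X_0\to P$. Fix a fibration structure on $p$ and a trivial fibration structure on $\pi_1:P\times_XP\to P$.

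Consider a simplex $x:\Delta^n\to X$ with a lift $a:\partial\Delta^n\to P$ of its boundary. The inclusion of the vertex $0$ in $\Delta^n$ is an explicit finite composite of pushouts of horn inclusions. So $s$ determines a lift $b:\Delta^n\to P$ of $x$. Now extend $(b|_{\partial\Delta^n},a)$ to a lift of $b$ along $\pi_1$. The second component of the result is a lift of $x$ that extends $a$. Thus $p$ is a trivial fibration, and $X_0\to X$ is a cover.

For (P), represent a cover of a set $S$ by a map $f:T\to S$ with $T$ fibrant and cofibrant. Define a simplicial set over $S$ by
\[
  P_n=\{(t_0,\dots,t_n)\in T_0^{n+1}\mid ft_0=\dots=ft_n\}.
\]
The map $P\to S$ is a fibration: a horn of dimension at least $2$ contains all vertices, and a horn of dimension $1$ has a constant filler. The projection $P\times_SP\to P$ is a trivial fibration: use the diagonal in dimension $0$ and the given vertices otherwise. So $P\to S$ is an embedding, and $f$ factors through it. It is therefore a weak equivalence, and hence a trivial fibration. Its lifts in dimension $0$ give a function $S\to T_0$, which is a section of $f$.
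\end{proof}

\begin{corollary}\label{cor:transfer}
A cubical model equivalent to the constructive Kan--Quillen homotopy theory satisfies \textup{(G)} and \textup{(P)}.
\end{corollary}
\begin{proof}
In both categories, embeddings are closed under precomposition with isomorphisms. By Lemma~\ref{lem:covers}, it follows that $F$ preserves and reflects covers.

Given $\Gamma$ in $\HH$, choose a cover of $F\Gamma$ by a set. Its domain is isomorphic to $FS$ for some set $S$, which gives a cover $S\to\Gamma$. Given a cover $f:T\to S$ in $\HH$ of a set $S$, the map $Ff$ is a cover of an object isomorphic to a set. So $Ff$ has a section, and hence so does $f$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

We now prove Theorem~\ref{thm:main}. There are two steps: projectivity forces the cofibrations to be decidable, and generation then forces every group to have decidable equality. The second step uses a proposition whose sections contain decidable information about edges.

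\subsection{Projectivity decides the cofibrations}

The first step is a homotopical form of Diaconescu's argument~\cite{Diaconescu}. Since every cube has a vertex, a subobject of $I^0$ is determined by a truth value $\varphi$. We denote it by $[\varphi]$.

\begin{lemma}\label{lem:diaconescu}
If a cubical model satisfies \textup{(P)}, then its classifier is decidable.
\end{lemma}
\begin{proof}
First suppose that $[\varphi]\in\FF(I^0)$. Let $q:\{0,1\}\to S$ be the quotient in which $q0=q1$ holds exactly when $\varphi$ does. We claim that $q$ is a cover.

Let $P\to S$ be a proposition and $b$ a lift of $q$. Apply Lemma~\ref{lem:glue} with $Z=S$, $Z'=\{q0\}$, $\varepsilon=q$ and $a=b(0)$. The subobject $q^{-1}(Z')$ is maximal over $0$ and is $[\varphi]$ over $1$, so it is a cofibration. If $qx=qx'$, then either $x=x'$, or one of $x,x'$ is $0$ and so $qx\in Z'$. Thus $P$ has a section, which proves the claim.

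By (P), $q$ has a section $s$ in $\HH$, and this is a section of sets. If $s(q0)=s(q1)$, then $q0=q1$ and $\varphi$ holds. Otherwise $q0\ne q1$ and $\varphi$ fails. So $\varphi$ is decidable.

Now let $A\in\FF(Q)$ and $\alpha:I^m\to Q$. Applying $\forall$ to $\alpha^*A$ a total of $m$ times gives an element of $\FF(I^0)$ whose truth value is $\alpha\in A$. This truth value is therefore decidable.
\end{proof}

\subsection{Labellings}

For the rest of this section, up to the proofs of the theorems, the classifier is assumed decidable.

\begin{definition}
Let $T\to\Gamma$ be a fibration. A \emph{labelling} of a map $g:Z\to\Gamma$ assigns to each vertex $w$ of $Z$ a vertex $t_w$ of $T$ over $gw$, and to each edge $e$ of $Z$ an element $\lambda_e$ of the disjoint union $T_1\sqcup\{*\}$. We require:
\begin{enumerate}
\item[(L1)] if $\lambda_e\in T_1$, then $\lambda_e$ lies over $ge$ and runs from $t_{e0}$ to $t_{e1}$;
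\item[(L2)] if $e$ is the constant edge at $w$, then $\lambda_e$ is the constant edge at $t_w$.
\end{enumerate}
Let $T^\sharp$ be the cubical set whose $Q$-cubes are the maps $Q\to\Gamma$ together with a labelling. Restriction is given by composition.
\end{definition}

Lifts of $g:Z\to\Gamma$ to $T^\sharp$ correspond exactly to labellings of $g$. Indeed, a labelling restricts to each cube of $Z$, and a lift is determined by the labels that it gives to vertices and edges. There is an evident map $T\to T^\sharp$ over $\Gamma$, which is a bijection on vertices.

\begin{lemma}\label{lem:sharp}
$T^\sharp\to\Gamma$ is a proposition.
\end{lemma}
\begin{proof}
We first construct the homotopy between the projections. Take labellings $(t,\lambda)$ and $(t',\lambda')$ of $\gamma:Q\to\Gamma$, and a map $i:Q\to I$. Label a vertex $v$ by $t_v$ if $iv=0$ and by $t'_v$ if $iv=1$. Label an edge $e$ by $\lambda_e$ if $ie$ is the constant $0$, by $\lambda'_e$ if $ie$ is the constant $1$, and by $*$ otherwise. This is a labelling. It is natural in $Q$, and it gives the two original labellings when $i=0$ and $i=1$.

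Next we construct the fibration structure. Fix one on $T$. Consider a filling problem for $T^\sharp$, given by a box $(A,r)$, a map $\gamma:Q\times I^k\to\Gamma$, and a labelling $(t,\lambda)$ of $\gamma$ over the box. For $\beta:Q'\to Q$ and a lift $\tau:Q'\to T$ of $\gamma\circ(\beta,r\beta)$, write
\[
  \tr(\beta,\tau):Q'\times I^k\to T
\]
for the filler in $T$ of the box $(\emptyset,r\beta)$ over $\gamma\circ(\beta\times I^k)$, starting from $\tau$. It agrees with $\tau$ on the graph of $r\beta$, and uniformity gives
\begin{equation}\label{eq:tr}
  \tr(\beta,\tau)\circ(\beta'\times I^k)=\tr(\beta\beta',\tau\beta').
\end{equation}

We extend the labelling to $Q\times I^k$. A vertex $(v,j)$ with $v\in A$ keeps its label. A vertex with $v\notin A$ receives the label $\tr(v,t_{(v,rv)})(j)$, which is its old label when $j=rv$. For an edge $(e,d)$, with $e:I\to Q$ and $d:I\to I^k$, there are three cases.
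\begin{enumerate}
\item[(a)] If the edge lies in the box, that is, if $e\in A$ or $d=re$, it keeps its label.
\item[(b)] If it does not lie in the box, neither endpoint of $e$ lies in $A$, and $\lambda_{(e,re)}$ is an edge $\tau$ of $T$, it receives the label $\tr(e,\tau)\circ(\id,d)$.
\item[(c)] In all other cases it receives the label $*$.
\end{enumerate}
All of these case distinctions are decidable.

Condition (L1) holds in case (a) because the vertices of the box keep their labels. It holds in case (b) by applying \eqref{eq:tr} to the two endpoints of $I$. For (L2), consider the constant edge at $(v,j)$. If it lies in the box, there is nothing to prove. Otherwise $v\notin A$, and $\lambda_{(e,re)}$ is the constant edge at $t_{(v,rv)}$. So case (b) applies, and \eqref{eq:tr} for the map $I\to I^0$ shows that the new label is the required constant edge.

It remains to check uniformity. Restrict the problem along $\alpha\times\sigma$. An edge $(e,d)$ falls under the same case for the restricted problem as $(\alpha e,\sigma d)$ does for the original problem. In case (b) the two labels agree, by uniformity of the structure on $T$. The same reasoning applies to vertices.
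\end{proof}

\begin{corollary}\label{cor:P}
A cubical model with a decidable classifier satisfies \textup{(P)}.
\end{corollary}
\begin{proof}
A cover $f:T\to S$ of a set by a fibrant object is a fibration, by Lemma~\ref{lem:basic}(2). It lifts to the proposition $T^\sharp$, which therefore has a section. The vertex labels of this section form a function $S\to T_0$, and this is a section of $f$.
\end{proof}

\subsection{Classifying spaces}

Let $G$ be an abelian group. We do not assume that it has decidable equality.

\begin{definition}
A $Q$-cube of $BG$ is a \emph{cocycle}: a function $c:Q_0\times Q_0\to G$ with $c(u,v)+c(v,w)=c(u,w)$. A $Q$-cube of $EG$ is a function $m:Q_0\to G$. We write $dm$ for the cocycle $(u,v)\mapsto m(v)-m(u)$.
\end{definition}

The object $BG$ has exactly one vertex. It has one edge $\ell_g$ for each $g\in G$, determined by $\ell_g(0,1)=g$. This edge is constant if and only if $g=0$.

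\begin{lemma}\label{lem:BG}
$BG$ is fibrant.
\end{lemma}
\begin{proof}
Take a map from a box $(A,r)$ to $BG$, and let $c_0$ be the cocycle on $Q$ that it assigns to the graph of $r$. If $v\in A$ is a vertex, the map assigns a cocycle to $v\times I^k$. Let $h(v,j)$ be its value on the pair $((v,rv),(v,j))$. If $v\notin A$, put $h(v,j)=0$. Define
\[
  c\bigl((v,j),(v',j')\bigr)=-h(v,j)+c_0(v,v')+h(v',j').
\]
This is a cocycle on $Q\times I^k$. It restricts to $c_0$ on the graph, since $h(v,rv)=0$. For $\alpha\in A$, it restricts to the given cocycle on $\alpha\times I^k$, by the cocycle identity for the latter. The formula commutes with restriction along every $\alpha\times\sigma$.
\end{proof}

Say that $X$ has \emph{trivial loops} if every edge of $X$ with equal endpoints is a face of a square whose other three faces are constant. Discrete objects have trivial loops, as do all h-sets.

\begin{lemma}\label{lem:decide}
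Suppose that $f:X\to BG$ is a cover, where $X$ is fibrant and has trivial loops. Then $G$ has decidable equality.
\end{lemma}
\begin{proof}
Let $T=X\times EG$, with the map $T\to BG$ given by $(x,m)\mapsto fx+dm$. We first check that this is a fibration. Take a filling problem over $\gamma$, with partial lift $(x,m)$. Extend $x$ to $\bar x$ using a fibration structure on $X$, and put
\[
  \bar m(v,j)=m(v,rv)+(\gamma-f\bar x)\bigl((v,rv),(v,j)\bigr).
\]
We have $dm=\gamma-f\bar x$ on the box. The cocycle identity therefore shows that $d\bar m=\gamma-f\bar x$ and that $\bar m$ extends $m$. The construction is uniform.

The map $f$ lifts to $T$ by $x\mapsto(x,0)$, and hence to $T^\sharp$. Since $f$ is a cover, Lemma~\ref{lem:sharp} gives a section of $T^\sharp$, that is, a labelling of the identity of $BG$. Let $(x_0,a)$ be the label of the unique vertex. For $g\in G$, consider the label of $\ell_g$.

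If this label is $*$, then $\ell_g$ is not constant by (L2), so $g\ne0$. Otherwise it is an edge $(\omega,m)$ over $\ell_g$ from $(x_0,a)$ to itself. Then $dm=0$, so $f\omega=\ell_g$. The loop $\omega$ is a face of a square whose other faces are constant. Applying $f$ to this square and using the cocycle identity gives $g=0$.
\end{proof}

\begin{corollary}\label{cor:lem}
If $BG$ is covered by a fibrant object with trivial loops for every quotient $G$ of $\mathbb{Z}/2$, then excluded middle holds.
\end{corollary}
\begin{proof}
Given $\varphi$, divide $\mathbb{Z}/2$ by the subgroup $\{x\mid x=0\lor\varphi\}$. In the quotient, $1=0$ holds exactly when $\varphi$ does.
\end{proof}

We can now assemble the results of this section.

\begin{proof}[Proof of Theorem~\ref{thm:exact}\textup{(1)} and \textup{(2)}]
Part (1) combines Lemma~\ref{lem:diaconescu} and Corollary~\ref{cor:P}. For (2), the object $BG$ is fibrant by Lemma~\ref{lem:BG}, so (G) provides a cover of it by a set. Now apply Corollary~\ref{cor:lem}.
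\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:transfer}, the model satisfies (G) and (P). By (P) its classifier is decidable, and then (G) implies excluded middle.
\end{proof}

\section{Generation by vertices}\label{sec:generation}

The failure of (G) in the previous section comes from the decidability of the cofibrations. We now show that it disappears when all monomorphisms are cofibrations. The following theorem implies Theorem~\ref{thm:exact}(3).

\begin{theorem}\label{thm:pointwise}
Let $\FF=\Omega$. Take either cartesian cubes with equivariant filling, or one-connection or Dedekind cubes with any filling regime. Then $X_0\to X$ is a cover for every cubical set $X$.
\end{theorem}

Let $X^{(n)}\subseteq X$ be the image of the map $X_n\times I^n\to X$ sending $(y,u)$ to $yu$. Then $X^{(0)}=X_0$. Since $I^{n-1}$ is a retract of $I^n$, these subobjects form an increasing sequence, and their union is $X$.

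Classically one would extend a section from $X^{(n-1)}$ to $X^{(n)}$ one cell at a time. Here we can neither decide whether a cube is degenerate nor choose representatives for cells. Instead we attach all $n$-cubes at once, and make case distinctions only on maps of the cube category.

\subsection{The two attaching lemmas}

Fix $n\ge1$, a fibration $P\to X$ with a fibration structure, and a section $s_0$ over $X_0$. In each lemma we construct a levelwise surjection $\varepsilon:B\to X^{(n)}$ such that
\begin{equation}\label{eq:fibres}
  \varepsilon z=\varepsilon z'\quad\text{implies}\quad z=z'\ \text{ or }\ \varepsilon z\in X^{(n-1)},
\end{equation}
together with a lift of $\varepsilon$ to $P$.

\begin{lemma}\label{lem:cone}
For one-connection and Dedekind cubes, such a surjection and lift can be constructed explicitly.
\end{lemma}
\begin{proof}
For $t$ in $I$ and $s$ in $I^m$, write $t\wedge s$ for the coordinatewise meet. In either theory, normal forms show that every term is either $1$ or a finite, possibly empty, join of nonempty meets of variables. A term of the second kind commutes with $t\wedge-$. Hence each $u:I^m\to I^n$ either factors through a face $I^{n-1}\to I^n$, or satisfies
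\begin{equation}\label{eq:homog}
  u(t\wedge s)=t\wedge u(s).
\end{equation}

Let $B\subseteq X^I$ be the image of the map $X_n\times I^n\to X^I$ that transposes $(y,u,t)\mapsto y(t\wedge u)$. Evaluation at $1$ gives a levelwise surjection $\varepsilon:B\to X^{(n)}$.

To check \eqref{eq:fibres}, let $z,z'\in B_m$ be represented by $(y,u)$ and $(y',u')$, with $yu=y'u'=x$. If $u$ or $u'$ factors through a face, then $x\in X^{(n-1)}$. Otherwise both satisfy \eqref{eq:homog}, and
\[
  z(t,s)=y(t\wedge u(s))=x(t\wedge s)=y'(t\wedge u'(s))=z'(t,s).
\]

Finally, evaluation $B\times I\to X$ is a homotopy from $\ev_0$ to $\varepsilon$, and $\ev_0$ lands in $X_0$. Lift this homotopy starting from $s_0\circ\ev_0$, using Lemma~\ref{lem:basic}(1). Its other end is a lift of $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:orbit}
For cartesian cubes with equivariant filling, such a surjection and lift can be constructed explicitly.
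\end{lemma}
\begin{proof}
Let $B$ be the quotient of $X_n\times I^n$ by the relations $(y\sigma,u)\sim(y,\sigma u)$, where $\sigma$ ranges over the permutations of coordinates. Put $\varepsilon(y,u)=yu$.

Suppose that $yu=y'u'=x$, with $u,u':I^m\to I^n$. Each entry of $u$ and $u'$ is a constant or a variable. If either tuple has a constant entry or a repeated entry, it factors through $I^{n-1}$, so $x\in X^{(n-1)}$. Otherwise each tuple lists $n$ distinct variables, and there are two cases.

If the two tuples list the same variables, then $u'=\sigma u$ for a permutation $\sigma$. The map $u$ is a split epimorphism, so $y=y'\sigma$. Hence $(y,u)\sim(y',u')$.

If they do not, then some variable occurs in $u$ but not in $u'$. Let $\rho:I^m\to I^m$ set this variable to $0$. Then $u'\rho=u'$, so $x=x\rho=y(u\rho)$. The tuple $u\rho$ has a constant entry, so $x\in X^{(n-1)}$. This proves \eqref{eq:fibres}.

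For the lift, let $o=(0,\dots,0)$. For $y\in X_n$, let $\hat y:I^n\to P$ be the filler over $y$ of the box with $Q=I^0$, $A=\emptyset$, $k=n$ and $r=o$, starting from $s_0(yo)$. Permutations fix $o$, so uniformity gives $\widehat{y\sigma}=\hat y\sigma$. Thus $(y,u)\mapsto\hat yu$ descends to $B$, and it lifts $\varepsilon$.
\end{proof}

\subsection{Constructing the section}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Let $P\to X$ be a proposition with a section $s_0$ over $X_0$. Fix a fibration structure on $P$ and a homotopy between the projections.

Suppose that $s_{n-1}$ is a section over $X^{(n-1)}$. Apply Lemma~\ref{lem:glue} to $X^{(n-1)}\subseteq X^{(n)}$, using the surjection and lift from Lemma~\ref{lem:cone} or Lemma~\ref{lem:orbit}. Its first hypothesis holds because every monomorphism is a cofibration, and its second is \eqref{eq:fibres}. We obtain a section $s_n$ over $X^{(n)}$ extending $s_{n-1}$.

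Each step is an explicit function of $n$ and $s_{n-1}$. The sequence $(s_n)$ is therefore defined by ordinary recursion, with no use of choice. Its union is a section over $X$.
\end{proof}

\begin{corollary}
For the cubes and filling regimes of Theorem~\ref{thm:pointwise}, and for either classifier $\Dec$ or $\Omega$, the conjunction of \textup{(G)} and \textup{(P)} is equivalent to excluded middle.
\end{corollary}
\begin{proof}
Under excluded middle $\Dec=\Omega$, so Theorem~\ref{thm:pointwise} and Corollary~\ref{cor:P} both apply. The converse follows from parts (1) and (2) of Theorem~\ref{thm:exact}.
\end{proof}

\section{Consequences for type theory}\label{sec:consequences}

We finish by translating these results into statements about types. Assume in this section that the classifier is decidable and that the model interprets $\Sigma$-types, $\Pi$-types, path types, the usual universe $\mathcal U$ of small fibrations, and propositional and set truncations. See~\cite{CHM,CHS} for models with this structure. We use the terminology of~\cite{HoTT}.

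A map $f$ between closed types is surjective in the internal sense if and only if it is a cover. Indeed, $f$ lifts to the proposition $\trunc{\mathsf{fib}_f}$, so a cover is surjective. Conversely, if $f$ lifts to a proposition $P$, transport gives a map $\mathsf{fib}_f\to P$, and this map factors through the truncation.

\begin{theorem}\label{thm:tfae}
Consider the following statements.
\begin{enumerate}
\item Excluded middle holds in the metatheory.
\item \emph{The pointwise principle:} a type over $\Gamma$ is contractible whenever its restriction to $\Gamma_0$ is.
\item \emph{Sets cover:} the model validates the axiom that every $A:\mathcal U$ merely admits a surjection from an h-set in $\mathcal U$.
\item Every closed h-set is covered by a discrete object.
\item Every closed type with exactly one vertex is connected.
\end{enumerate}
Each of \textup{(2)--(5)} implies \textup{(1)}. If the classifier is $\Dec$, and the cubes and filling regime are as in Theorem~\ref{thm:pointwise}, then all five statements are equivalent.
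\end{theorem}
\begin{proof}
If (5) holds, the vertex $1\to BG$ is surjective for every $G$, so (1) follows from Corollary~\ref{cor:lem}. If (2) holds and $X$ has exactly one vertex $x_0$, then the family $\trunc{x_0=x}$ over $x:X$ is contractible, because it is so at $x_0$. Thus (2) implies (5).

Assume (3), and instantiate it at $BG$ for a quotient $G$ of $\mathbb{Z}/2$. We obtain an element of $\trunc{W}$, where $W$ is the closed type of h-sets equipped with a surjection onto $BG$. By Lemma~\ref{lem:sharp}, there is a map $\trunc{W}\to W^\sharp$. Hence $W^\sharp$ has a vertex, and so does $W$. This vertex is a closed h-set that covers $BG$, and (1) follows from Corollary~\ref{cor:lem}.

Assume (4). Let $X$ have exactly one vertex, and let $S\to\trunc{X}_0$ be a cover by a set. The map $X\to\trunc{X}_0$ is surjective. Its homotopy pullback to $S$ is therefore a cover, and has a section by Corollary~\ref{cor:P}. So $S\to\trunc{X}_0$ factors through $X$ up to homotopy. Every map $S\to X$ is constant at the unique vertex. It follows that $1\to\trunc{X}_0$ is surjective, so the h-set $\trunc{X}_0$ is contractible. Thus (4) implies (5).

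For the last claim, assume (1). Then $\Dec=\Omega$, and Theorem~\ref{thm:pointwise} applies. It gives (4) directly. It gives (2), and hence (5), because contractibility is a proposition. The conclusion of (3) is a proposition over $\mathcal U$, so it suffices to prove it over the set of vertices of $\mathcal U$. There we cover each closed type $A$ by the discrete h-set $A_0$. One application of Theorem~\ref{thm:pointwise} to the disjoint union of all these types shows that the maps $A_0\to A$ are surjective.
\end{proof}

\begin{remark}
The deduction of (2) from Theorem~\ref{thm:pointwise} uses only $\Sigma$-types, $\Pi$-types and path types. For that fragment, the pointwise principle therefore holds intuitionistically when $\FF=\Omega$. We make no claim about strict univalent universes for this classifier, since their usual constructive treatment uses decidability of cofibrations~\cite{OP}.
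\end{remark}

\section{Conclusions and related work}

A cubical model with cartesian structure can be equivalent to constructive Kan complexes only if the metatheory is classical. The obstruction is a conflict between generation and projectivity. In three standard models, each property can be obtained by a suitable choice of cofibrations, and having both is equivalent to excluded middle.

\subsection{Related work}

\paragraph{Counterexamples in cubical sets}
The closest earlier work is that of Swan~\cite{Swan}. Assuming Brouwer's continuity principle in the metatheory, he shows that several weak choice principles fail in cubical sets. He also shows that $\prod_{\mathbb N}S^1$ is not covered by an h-set, and that not every h-set is covered by a constant cubical set. Together with Proposition~\ref{prop:kan}, these counterexamples already obstruct a constructive comparison for the models to which they apply. Shulman~\cite{Shulman} credits Swan with the observation that cubical $0$-types may differ from setoids.

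Swan's product of circles is a classifying space for $\mathbb Z^{\mathbb N}$, and Lemma~\ref{lem:decide} may be seen as an extension of his example to arbitrary abelian groups. Our results add the derivation of full excluded middle, its converse in Theorem~\ref{thm:tfae}, and the treatment of all classifiers. The last point needs a different obstruction, since Theorem~\ref{thm:pointwise} shows that covering does not fail for $\Omega$.

The role of undecidable degeneracy in constructive homotopy theory goes back to Bezem, Coquand and Parmann~\cite{BCP}. Without its edge labels, $T^\sharp$ is a codiscrete construction of the kind used by Uemura~\cite{Uemura}.

\paragraph{Classical comparisons}
The Quillen equivalences of~\cite{ACCRS,CS} rest on cell decompositions of cubical sets. Lemma~\ref{lem:orbit} is a constructive counterpart, sufficient for propositions, of the Eilenberg--Zilber decomposition used in~\cite{ACCRS}. Cavallo and Sattler use fibrewise triviality as an invariant to show that certain cubical models do not present spaces classically~\cite{Cavallo}. Our obstruction also applies to models that do. Whether the Dedekind model presents spaces classically is a separate question, listed as open in~\cite{ACCRS}, which we do not treat.

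\paragraph{Modal refinements}
Sattler~\cite{Sattler25} reports that no existing model interprets homotopy type theory effectively in $\infty$-groupoids, and announces one that does. It restricts the types of a cubical model by a left exact modality, and is used as a base model by Coquand, H\"ofer and Sattler~\cite{CHS}. Such inner models are not cubical models in our sense. Theorem~\ref{thm:main} shows that some further step of this kind is necessary: varying the interval theory, the cofibrations and the filling regime cannot suffice.

\subsection{Future work}

Three questions remain. The first is whether excluded middle alone, without choice, yields the Quillen equivalences of~\cite{ACCRS,CS}. The second is to identify the homotopy theory that cubical sets present intuitionistically when all monomorphisms are cofibrations, where discrete objects generate but need not be projective. The third is to extend Theorem~\ref{thm:main} to monoidal cube categories such as that of~\cite{BCH}, which our definitions do not include.

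\begin{thebibliography}{99}

\bibitem{ABC}
C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper, K.-B.~Hou (Favonia), and D.~R.~Licata.
Syntax and models of Cartesian cubical type theory.
\emph{Math. Structures Comput. Sci.} 31(4), 2021.

\bibitem{ACCRS}
S.~Awodey, E.~Cavallo, T.~Coquand, E.~Riehl, and C.~Sattler.
The equivariant model structure on cartesian cubical sets.
arXiv:2406.18497.

\bibitem{BCH}
M.~Bezem, T.~Coquand, and S.~Huber.
A model of type theory in cubical sets.
In \emph{TYPES 2013}, LIPIcs 26, 2014.

\bibitem{BCP}
M.~Bezem, T.~Coquand, and E.~Parmann.
Non-constructivity in Kan simplicial sets.
In \emph{TLCA 2015}, LIPIcs 38, 2015.

\bibitem{Cavallo}
E.~Cavallo.
Why some cubical models don't present spaces.
HoTTEST seminar, 28 March 2024. Joint work with C.~Sattler.

\bibitem{CS}
E.~Cavallo and C.~Sattler.
Relative elegance and cartesian cubes with one connection.
arXiv:2211.14801.

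\bibitem{CCHM}
C.~Cohen, T.~Coquand, S.~Huber, and A.~M\"ortberg.
Cubical type theory: a constructive interpretation of the univalence axiom.
In \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem{CHS}
T.~Coquand, J.~H\"ofer, and C.~Sattler.
Constructive higher sheaf models with applications to synthetic mathematics.
In \emph{LICS 2026}. arXiv:2605.15126.

\bibitem{CHM}
T.~Coquand, S.~Huber, and A.~M\"ortberg.
On higher inductive types in cubical type theory.
In \emph{LICS 2018}.

\bibitem{Diaconescu}
R.~Diaconescu.
Axiom of choice and complementation.
\emph{Proc. Amer. Math. Soc.} 51, 1975.

\bibitem{GS}
N.~Gambino and C.~Sattler.
The Frobenius condition, right properness, and uniform fibrations.
\emph{J. Pure Appl. Algebra} 221(12), 2017.

\bibitem{GSS}
N.~Gambino, C.~Sattler, and K.~Szumi{\l}o.
The constructive Kan--Quillen model structure: two new proofs.
\emph{Q. J. Math.} 73(4), 2022. arXiv:1907.05394.

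\bibitem{Henry}
S.~Henry.
A constructive account of the Kan--Quillen model structure and of Kan's $\mathrm{Ex}^\infty$ functor.
arXiv:1905.06160.

\bibitem{OP}
I.~Orton and A.~M.~Pitts.
Axioms for modelling cubical type theory in a topos.
\emph{Log. Methods Comput. Sci.} 14(4), 2018.

\bibitem{Sattler25}
C.~Sattler.
A constructive $\infty$-groupoid model of homotopy type theory.
Talk at TYPES 2025, 13 June 2025.

\bibitem{Shulman}
M.~Shulman.
The derivator of setoids.
arXiv:2105.08152.

\bibitem{Swan}
A.~W.~Swan.
Choice, collection and covering in cubical sets.
HoTTEST seminar, 6 November 2019.

\bibitem{Uemura}
T.~Uemura.
Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing.
In \emph{TYPES 2018}, LIPIcs 130, 2019.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

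\end{thebibliography}

\end{document}
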